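\documentclass[10pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Large solutions and the sharp Rayleigh--Taylor condition\\
for an asymptotic model of free boundary Darcy flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

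\begin{document}
\maketitle

\begin{abstract}
We study the quadratic model of Granero-Belinch\'on and Scrobogna for free boundary Darcy flow, for which global solutions were known for small data. In the gravity driven case we prove global existence, uniqueness, instant analyticity and decay for every periodic distribution with $\Lambda f_0\le1$, without any assumption on size or regularity. This condition is sharp: for nowhere analytic data it is necessary even for local strong solvability, and if $1$ is replaced by a larger constant, trigonometric polynomials can blow up arbitrarily fast. With capillarity, we find the best Wiener norm threshold that is uniform in the Bond number, and we construct large global solutions when the Bond number is small.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Truncating the expansion of the Dirichlet--Neumann operator has been a standard way to model free boundary flows at least since the work of Craig and Sulem \cite{CS} on water waves.

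This paper concerns a model of that kind for the one-phase Muskat problem, which describes the surface of a fluid moving through a porous medium. It was derived by Granero-Belinch\'on and Scrobogna \cite{GS19} for waves of small steepness. On $\bT=\bR/2\pi\mathbb Z$ it reads
\begin{equation}\label{AD}\tag{AD$_\nu$}
\partial_tf+\nu\Lambda^3f+\Lambda f=\partial_x\big([\cH,f](\nu\Lambda^3f+\Lambda f)\big),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\nu\ge0$ is the Bond number, $\cH$ and $\Lambda$ are the multipliers with symbols $-i\operatorname{sgn}k$ and $|k|$, and $[\cdot,\cdot]$ is the commutator. When gravity acts alone, the equation becomes
\begin{equation}\label{AD0}\tag{AD$_0$}
\partial_tf+\Lambda f=\Lambda(f\Lambda f)+\partial_x(f\partial_xf),\qquad f|_{t=0}=f_0 .
\end{equation}

The closest earlier work is \cite{GS20}. There, global solutions are constructed for every $\nu\ge0$ when $\norm{f_0}_{A^1}<1/2$ (Theorems 2.3 and 2.5, in the numbering of the arXiv version). They are also constructed for $\nu=0$ when $\norm{f_0}_{H^{3/2}}$ is small in terms of $\norm{f_0}_{H^{3/2+\varepsilon}}$ (Theorem 2.4), and for $\nu>0$ when $\norm{f_0}_{H^2}$ is small (Theorem 2.7). Scrobogna \cite{Sc} later proved that the purely capillary model is locally well-posed in $H^{3/2}$, and globally for small data. Elastic versions of the model, with data small in Wiener spaces, are treated in \cite{AOG}. We know of no earlier global theory for large data.

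One reason to look for such a theory comes from the full problem $\partial_tf=-G(f)f$, where $G(f)$ is the Dirichlet--Neumann operator. Every smooth graph satisfies the Rayleigh--Taylor condition $G(f)f<1$ (see \cite{AMS}), and Dong, Gancedo and Nguyen \cite{DGN} solved this problem globally for all periodic Lipschitz data. Truncation may destroy such properties, as the evidence in \cite{ABN} indicates for water waves. For \eqref{AD0} the role of the Rayleigh--Taylor coefficient is played by
\[
\rho=1-\Lambda f ,
\]
whose sign is no longer automatic. We show that the flow preserves the inequality $\rho\ge0$, and that this inequality separates well-posedness from ill-posedness.

A second reason is the question, raised in \cite{GS20}, of whether the model develops cusps or other singularities. We exclude every singularity when $\rho\ge0$ initially, and we exhibit blow-up arbitrarily close to this class.

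\subsection{Functional spaces}

We write $\mean u=\frac1{2\pi}\int_\bT u\dd x$ and $\hat u(k)=\mean{ue^{-ikx}}$. Data and solutions are always real and have zero mean. We use the norms
\[
\norm u_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat u(k)|^2,\qquad \norm u_{A^s}=\sum_{k\neq0}|k|^s|\hat u(k)|,
\]
and $L^2=H^0$. Note that $\norm{\Lambda u}_{L^\infty}\le\norm u_{A^1}$. The Fourier coefficients in \cite{GS20} carry an extra factor $\sqrt{2\pi}$. With either convention, $\norm{f_0}_{A^1}<1/2$ implies $|\Lambda f_0|<1/2$.

Put $a_k(t)=\hat f(k,t)$ and $\omega_k=k+\nu k^3$. For $k\ge1$ the $k$-th coefficient of $\partial_x[\cH,f]\psi$ is $k\sum_l(1-\operatorname{sgn}l)\hat f(k-l)\hat\psi(l)$. Hence \eqref{AD} is the system
\begin{equation}\label{ODE}
\dot a_k=-\omega_ka_k+2k\sum_{j\ge1}\omega_j\,a_{k+j}\,\overline{a_j},\qquad k\ge1 .
\end{equation}
The series converges absolutely on $H^{1/2}$ if $\nu=0$, and on $H^{3/2}$ if $\nu>0$. We use the following terms.
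\begin{itemize}
\item A \emph{weak solution} on $[0,T]$ is a function in $L^2(0,T;H^{1/2})$ (in $L^2(0,T;H^{3/2})$ if $\nu>0$) whose coefficients are absolutely continuous, satisfy \eqref{ODE} almost everywhere, and equal $\hat f_0(k)$ at $t=0$. It is \emph{global} if this holds for every $T$.
\item A weak solution is \emph{admissible} if $\Lambda f(t)\le1$ in the sense of distributions for every $t$.
\item A weak solution of \eqref{AD0} is \emph{strong} if $\partial_xf$ and $\Lambda f$ are continuous on $\bT\times[0,T]$. This includes all solutions in $C([0,T];A^1)$, and so all those in $C([0,T];H^s)$ with $s>3/2$.
\item Trigonometric polynomials of degree at most $N$ are invariant under \eqref{ODE}. A polynomial datum thus has a maximal \emph{polynomial solution}, which is global unless its coefficients blow up.
\end{itemize}

\subsection{A word on scaling}

The condition $\Lambda f\le1$ is invariant under the scaling $\lambda^{-1}f(\lambda x,\lambda t)$ of \eqref{AD0}, but it is not a smallness condition. It says that $\rho$ is an arbitrary nonnegative measure with $\mean\rho=1$. In that case
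\begin{equation}\label{basic}
|a_k|\le\frac1k,\qquad f(x)=\frac1\pi\int_\bT\log\Big|2\sin\frac{x-y}2\Big|\,\rho(\mathrm dy)\le2\log2 .
\end{equation}
The choice $\rho=2\pi\delta_0$ gives $f=2\log|2\sin(x/2)|$, which is unbounded and does not belong to $H^{1/2}$. Its Fej\'er means are smooth, satisfy $\Lambda f\le1$, and are arbitrarily large in each of the critical spaces $A^1$, $H^{3/2}$ and $W^{1,\infty}$.

\section{Main results \& Discussion}

\subsection{Results for the gravity driven case \eqref{AD0}}

The main theorem covers all data that satisfy the sign condition, including the degenerate case $m_0=0$.

\begin{theorem}\label{thm:main}
Let $m_0\in[0,1]$ and let $f_0$ be a distribution with $\Lambda f_0\le1-m_0$. Set
\[
m(t)=1-(1-m_0)e^{-t/12},\qquad r(t)=\int_0^tm(\tau)\dd\tau .
\]
Then \eqref{AD0} has a global admissible weak solution $f$, and every admissible weak solution on an interval $[0,T]$ with datum $f_0$ coincides with it. Moreover:
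\begin{enumerate}
\item[(i)] $f\in C^\infty(\bT\times(0,\infty))$, $\Lambda f(t)\le1-m(t)$ and $|\hat f(k,t)|\le2e^{-|k|r(t)}$. In particular, for $t>0$ the function $f(t)$ is analytic in the strip $|\Im z|<r(t)$.
\item[(ii)] If $f_0\in H^s$ with $s\ge-1/2$, then $f\in C([0,\infty);H^s)$ and
\[
\norm{f(t)}_{H^s}\le e^{-r(t)}\norm{f_0}_{H^s}.
\]
\item[(iii)] If $s\ge0$, $L\in\{\pm\Lambda^s,\pm\cH\Lambda^s\}$ and $Lf_0\le M$, then $Lf(t)\le M$ for all $t$. In particular $\norm{\partial_x^nf(t)}_{L^\infty}\le\norm{\partial_x^nf_0}_{L^\infty}$ for every $n\ge0$.
\item[(iv)] If $g$ is the solution for another datum with $\Lambda g_0\le1-m_0$, then
\[
\norm{f(t)-g(t)}_{H^{-1/2}}\le e^{-r(t)}\norm{f_0-g_0}_{H^{-1/2}} .
\]
\item[(v)] If $\partial_xf_0$ and $\Lambda f_0$ are continuous, then $f$ is a strong solution. If also $m_0>0$, it is the only strong solution, admissible or not.
\end{enumerate}
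\end{theorem}

Since $r(t)\ge t-12$, the decay has the rate $e^{-t}$. This is optimal, because $\lambda e^{-t}\cos x$ solves \eqref{AD0} for every $\lambda$. The same example shows that special analytic data can violate the sign condition and still have a solution. Analyticity is the only way in which this can happen.

\begin{theorem}\label{thm:nec}
If \eqref{AD0} has a strong solution on $[0,T]$ for some $T>0$, then $f_0$ is real analytic on the open set $\{\Lambda f_0>1\}$.
\end{theorem}

\begin{cor}\label{cor:iff}
Let $\partial_xf_0$ and $\Lambda f_0$ be continuous, and let $f_0$ be nowhere analytic. Then
\[
\text{a local strong solution exists}\iff\text{a global strong solution exists}\iff\Lambda f_0\le1 .
\]
Furthermore, $C^\infty$ data with no local strong solution are dense in the set $\{f_0:\max\Lambda f_0>1\}$, in $A^1$ and in $H^s$ for every $s>3/2$. There are such data with arbitrarily small $H^{3/2}$ norm.
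\end{cor}

Thus the smallness condition of \cite[Theorem 2.4]{GS20} cannot be made to depend on the $H^{3/2}$ norm alone. For analytic data the constant $1$ is sharp as well, and a small amount of capillarity does not change this.

\begin{theorem}\label{thm:blow}
Let $\lambda>1$ and $T>0$. There are $c>0$ and $N_0$ such that, for $N\ge N_0$ and $0\le\nu\le N^{-3}$, the polynomial solution of \eqref{AD} with datum
\[
f_0=\lambda\cos x+e^{-cN}\cos Nx
\]
satisfies $\norm{f(t)}_{L^2}\to\infty$ as $t\uparrow T^*$, for some $T^*<T$.
\end{theorem}

\subsection{Results for the gravity-capillary driven case \eqref{AD}}

We first raise the threshold in the Wiener space from $1/2$ to $1$, endpoint included.

\begin{theorem}\label{thm:wiener}
Let $\nu\ge0$ and $\norm{f_0}_{A^1}\le1$. Then \eqref{AD} has a global weak solution with
\[
\norm{f(t)}_{A^1}\le e^{-(1+\nu)t}\norm{f_0}_{A^1},\qquad \nu\int_0^\infty\norm{f}_{A^4}\dd t\le\frac{16}{15}\norm{f_0}_{A^1}.
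\]
For $\nu=0$ it is the solution of Theorem \ref{thm:main}. For $\nu>0$ it belongs to $L^6(0,T;A^{3/2})$ for every $T$ and is unique in this class.
\end{theorem}

By Theorem \ref{thm:blow}, no larger threshold works for all $\nu\geq0$. The last result allows data of any size when capillarity is weak.

\begin{theorem}\label{thm:large}
Let $s>3/2$, $R>0$ and $m_0\in(0,1]$. There are $\nu_0,C>0$, depending only on $s,R,m_0$, with the following property. If
\[
0<\nu\le\nu_0,\qquad\norm{f_0}_{H^s}\le R,\qquad\Lambda f_0\le1-m_0,
\]
then \eqref{AD} has a global weak solution $f\in L^\infty(\bR_+;H^s)\cap L^2(\bR_+;H^{s+3/2})$, unique in $L^6(0,T;A^{3/2})$ for every $T$. If $g$ is the solution of \eqref{AD0} with the same datum, then for all $t\ge0$
\[
\Lambda f(t)\le1-\frac{m_0}2,\qquad\norm{f(t)}_{H^s}\le e^{-m_0t/4}\norm{f_0}_{H^s},\qquad\norm{f(t)-g(t)}_{H^{-1/2}}\le C\sqrt\nu .
\]
\end{theorem}

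\subsection{Discussion}

Theorem \ref{thm:main} rests on three properties of the nonlinearity when $\rho\ge0$. Each $\Lambda^sf$ solves an equation with a nonnegative kernel (Lemma \ref{lem:kernel}). Each Fourier tail is a Lyapunov functional (Lemma \ref{lem:tail}). Finally, the equation is monotone in $H^{-1/2}$ (Lemma \ref{lem:mono}).

Several ideas come from earlier work. The cancellation behind \eqref{ODE} is used in \cite{GS20,Sc}, and the case $s=0$ of Lemma \ref{lem:kernel} is a version of \cite[Lemma 3.1]{GS20}. Polynomial solutions are classical for the Polubarinova--Galin equation \cite{GV}. Contraction in a negative Sobolev norm is familiar from the porous medium equation \cite{Br}, and the pointwise identity \eqref{Gamma} comes from \cite{CoCo}. Complex characteristics, and the role of a sign in deciding between smoothing and ill-posedness, appear for a different nonlocal equation in \cite{CaCo}. Ill-posedness of the unstable Muskat problem is studied in \cite{SCH}. Positive Fourier coefficients were used to prove blow-up in \cite{MS}.

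We do not determine the optimal class of data for a fixed $\nu>0$. For $\nu=0$ and $m_0=0$, uniqueness is proved only among admissible solutions.

\section{Gravity driven system \eqref{AD0}}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with the three lemmas. Write
\[
\cN_k=-ka_k+2k\sum_{j\ge1}j\,a_{k+j}\overline{a_j}
\]
for the right-hand side of \eqref{ODE} when $\nu=0$.

Given a polynomial $f$ and $s\ge0$, define a linear operator $\cA_s$ on real trigonometric polynomials $g$ as follows: $\cA_sg$ is real, has zero mean, and
\begin{equation}\label{As}
\widehat{\cA_sg}(k)=-k\hat g(k)+2k\sum_{j\ge1}\Big(\frac k{k+j}\Big)^sj\,\overline{a_j}\,\hat g(k+j),\qquad k\ge1 .
\end{equation}
If $f$ is a polynomial solution of \eqref{AD0}, comparison with \eqref{ODE} gives
\begin{equation}\label{lin}
\partial_tg=\cA_sg\quad\text{for }g=\Lambda^sf\text{ and }g=\cH\Lambda^sf,\qquad\partial_t\rho=\cA_1\rho .
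\end{equation}
Let $\sigma_s$ be the probability measure $s(1-\theta)^{s-1}\dd\theta$ on $[0,1]$ if $s>0$, and let $\sigma_0=\delta_1$.

\begin{lemma}\label{lem:kernel}
At every point $x$ with $g'(x)=0$,
\begin{equation}\label{kernel}
\cA_sg(x)=\frac{s+1}\pi\int_\bR\frac{\rho(x+h)}{h^2}\int_0^1\big(g(x+\theta h)-g(x)\big)\dd\sigma_s(\theta)\dd h .
\end{equation}
In particular, if $\rho\ge0$, then $\cA_sg\le0$ at the maxima of $g$ and $\cA_sg\ge0$ at its minima.
\end{lemma}

\begin{proof}
We claim that, for every $x$,
\begin{equation}\label{kernel2}
\cA_sg(x)=\lim_{R\to\infty}\frac1\pi\int_{-R}^R\rho(x+h)\int_0^1(1-\theta)^{s+1}g''(x+\theta h)\dd\theta\dd h .
\end{equation}
In the expression under the limit, replace $g$ by $e^{inx}$ with $n\ge1$, and $\rho$ by $e^{-ijx}$ with $j\in\mathbb Z$. The result is
\[
-2n^2e^{i(n-j)x}\int_0^1(1-\theta)^{s+1}\,\frac{\sin R(n\theta-j)}{\pi(n\theta-j)}\dd\theta .
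\]
By the Dirichlet--Jordan theorem, its limit is $-ne^{inx}$ if $j=0$, is $-2n(1-j/n)^{s+1}e^{i(n-j)x}$ if $0<j<n$, and is zero otherwise. Since $\hat\rho(0)=1$ and $\hat\rho(-j)=-j\overline{a_j}$ for $j\ge1$, this agrees with \eqref{As} for $k=n-j$. Negative $n$ follow by conjugation, and both sides vanish on constants. This proves \eqref{kernel2}.

Two integrations by parts show that the inner integral in \eqref{kernel2} equals
\[
-\frac{g'(x)}h+\frac{s+1}{h^2}\int_0^1\big(g(x+\theta h)-g(x)\big)\dd\sigma_s(\theta).
\]
When $g'(x)=0$ this is $O(\min\{1,h^{-2}\})$, and \eqref{kernel} follows.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $f$ be a polynomial with $\rho\ge\mu\geq0$. For $K\ge1$ and $s\ge-1/2$,
\[
\Re\sum_{k\ge K}k^{2s}\,\overline{a_k}\,\cN_k\le-\mu\sum_{k\ge K}k^{2s+1}|a_k|^2 .
\]
\end{lemma}

\begin{proof}
Let $F_n=\sum_{k\ge n}a_ke^{ikx}$. Expanding the square,
\[
\mean{|F_n|^2\Lambda f}=2\Re\sum_{k\ge n}\sum_{j\ge1}j\,a_{k+j}\,\overline{a_j}\,\overline{a_k}.
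\]
Therefore
\[
\Re\sum_{k\ge n}\frac{\overline{a_k}\,\cN_k}k=-\mean{\rho\,|F_n|^2}\le-\mu\sum_{k\ge n}|a_k|^2 .
\]
Multiply by $w_n-w_{n-1}\ge0$, where $w_n=n^{2s+1}$ for $n\ge K$ and $w_n=0$ for $n<K$, and sum over $n\ge1$.
\end{proof}

For $u,v\in H^{1/2}$, write $\delta u=u(x)-u(y)$ and set
\[
\Gamma(u,v)(x)=\frac1{8\pi}\int_\bT\frac{\delta u\,\delta v}{\sin^2((x-y)/2)}\dd y,\qquad\Gamma(u)=\Gamma(u,u)\ge0 .
\]
The formula $\Lambda u=\frac1{4\pi}\mathrm{p.v.}\int_\bT\delta u\,\sin^{-2}((x-y)/2)\dd y$ gives, for smooth functions,
\begin{equation}\label{Gamma}
\Gamma(u)=u\Lambda u-\tfrac12\Lambda(u^2),\qquad\mean{\Gamma(u,v)}=\mean{v\Lambda u}.
\end{equation}
By the Cauchy--Schwarz inequality, $\Gamma$ is bounded from $H^{1/2}\times H^{1/2}$ to $L^1$. Since $\partial_x(f\partial_xf)=-\frac12\Lambda^2(f^2)$, we obtain, first for smooth $f$ and then for all $f\in H^{1/2}$,
\begin{equation}\label{Gform}
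\cN_k=-k\big(a_k-\widehat{\Gamma(f)}(k)\big).
\end{equation}

\begin{lemma}\label{lem:mono}
Let $f\in H^{1/2}$, let $g$ be a polynomial and put $d=f-g$. If $\Lambda(f+g)\le2(1-\mu)$ and $\Gamma(f)|d|\in L^1$, then
\[
\mean{\big(\Gamma(f)-\Gamma(g)\big)d}-\mean{d^2}\le-\mu\mean{d^2}.
\]
\end{lemma}

\begin{proof}
Put $u=f+g$, so that $\delta u\,\delta d=(\delta f)^2-(\delta g)^2$. By hypothesis, the double integral below converges absolutely. Symmetrizing it in $x$ and $y$,
\[
\mean{\big(\Gamma(f)-\Gamma(g)\big)d}=\frac1{16\pi^2}\iint\frac{\delta u\,\delta d}{\sin^2((x-y)/2)}\,d(x)\dd x\dd y=\frac1{32\pi^2}\iint\frac{\delta u\,\delta(d^2)}{\sin^2((x-y)/2)}\dd x\dd y .
\]
The functions $v_M=\min\{d^2,M\}$ are nonnegative, belong to $H^{1/2}$, and satisfy $|\delta v_M|\le|\delta(d^2)|$. By dominated convergence, the last expression equals $\lim_{M\to\infty}\frac12\mean{\Gamma(u,v_M)}$. Mollifying $v_M$ and using \eqref{Gamma}, we find
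\[
\tfrac12\mean{\Gamma(u,v_M)}\le(1-\mu)\mean{v_M}\le(1-\mu)\mean{d^2}.\qedhere
\]
\end{proof}

\subsubsection*{Step 1: a priori estimates}

Let $f$ be a polynomial solution, put $\mu(t)=\min\rho(\cdot,t)$, and assume that $\mu(0)>0$ and $\mu(0)\ge m_0$. The function $\mu$ is locally Lipschitz. For almost every $t$ we have $\mu'(t)=\partial_t\rho(x,t)$, where $x$ is a minimum point. By \eqref{lin} and \eqref{kernel},
\[
\mu'=\frac2\pi\int_\bR\frac{\rho(x+h)}{h^2}\int_0^1\big(\rho(x+\theta h)-\mu\big)\dd\theta\dd h .
\]
If $2\pi n\le|h|\le2\pi(n+1)$, the segment from $x$ to $x+h$ contains $n$ periods, so the inner integral is at least $2\pi n(1-\mu)/|h|$. The integral of $\rho$ over a period is $2\pi$. Hence, as long as $\mu\ge0$,
\[
\mu'\ge\frac2{\pi^2}\sum_{n\ge1}\frac n{(n+1)^3}\,(1-\mu)=\frac{2(\zeta(2)-\zeta(3))}{\pi^2}(1-\mu)\ge\frac{1-\mu}{12}\geq0 .
\]
It follows that $\mu$ stays positive and that $\mu(t)\ge m(t)$. By \eqref{basic}, the solution is global.

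The estimates in (iii) now follow from \eqref{lin} and Lemma \ref{lem:kernel}, by differentiating $\max Lf$ in the same way. Lemma \ref{lem:tail} and Gronwall's inequality give
\begin{equation}\label{tail}
\sum_{k\ge K}k^{2s}|a_k(t)|^2\le e^{-2Kr(t)}\sum_{k\ge K}k^{2s}|a_k(0)|^2,\qquad K\ge1,\ s\ge-\tfrac12 .
\end{equation}
For $s=0$ the right-hand side is at most $2K^{-1}e^{-2Kr(t)}$, by \eqref{basic}. Consequently
\begin{equation}\label{smooth}
|a_k(t)|\le2e^{-kr(t)},\qquad\sum_{k\ge1}k|a_k(t)|^2=\sum_{K\ge1}\sum_{k\ge K}|a_k(t)|^2\le-2\log\big(1-e^{-2r(t)}\big).
\end{equation}
The last bound is integrable near $t=0$, since $r(t)\ge t^2/48$ for $t\le12$.

Finally, if $g$ is a second solution of this kind, \eqref{Gform} and Lemma \ref{lem:mono} yield
\[
\frac12\ddt\norm{f-g}_{H^{-1/2}}^2\le-m(t)\norm{f-g}_{L^2}^2\le-m(t)\norm{f-g}_{H^{-1/2}}^2 .
\]
This is (iv) for polynomial solutions.

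\subsubsection*{Step 2: approximation and passage to the limit}

Let $\mathcal F_Nf_0$ be the $N$-th Fej\'er mean of $f_0$, and set
\begin{equation}\label{approx}
f_0^N=(1-1/N)\,\mathcal F_Nf_0 .
\end{equation}
The Fej\'er kernel is nonnegative, so $\Lambda f_0^N\le(1-1/N)(1-m_0)$. Likewise $Lf_0\le M$ implies $Lf_0^N\le M$, because $M\ge0$ by the zero mean condition. Moreover $|\hat f_0^N(k)|\le|\hat f_0(k)|$, and $f_0^N\to f_0$ in $L^2$ by \eqref{basic}.

Step 1 applies to the corresponding polynomial solutions $f^N$. It shows that they converge in $H^{-1/2}$, uniformly in $t\ge0$, to a limit $f$. The lower bound for $\rho$, the estimates (iii) and (iv), and \eqref{tail}--\eqref{smooth} all pass to the limit. We have
\[
\sum_jj|a_{k+j}||a_j|\le\sum_jj|a_j|^2 .
\]
Thus \eqref{smooth} and dominated convergence let us pass to the limit in the time-integrated form of \eqref{ODE}, and $f$ is a global admissible weak solution.

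Differentiating \eqref{ODE} repeatedly shows that all time derivatives of $a_k$ decay exponentially in $k$, locally uniformly in $t>0$. This completes (i). The bound in (ii) is \eqref{tail} with $K=1$. Continuity in $H^s$ holds because each $a_k$ is continuous and, by \eqref{tail}, the tails are small uniformly in time.

\subsubsection*{Step 3: uniqueness}

Now let $f$ be any admissible weak solution on $[0,T]$. Let $g=f^N$ be as in Step 2, and put $d=f-g$ and $d_\varepsilon=e^{-\varepsilon\Lambda}d$. Multiply the difference of the two equations by $k^{-1}e^{-\varepsilon k}\overline{\hat d(k)}$, sum and integrate in time. By \eqref{Gform},
\[
\frac12\norm{d_{\varepsilon/2}(t)}_{H^{-1/2}}^2-\frac12\norm{d_{\varepsilon/2}(0)}_{H^{-1/2}}^2=\int_0^t\Big(\mean{\Gamma(f)d_\varepsilon}-\mean{\Gamma(g)d_\varepsilon}-\mean{d\,d_\varepsilon}\Big)\dd\tau .
\]
As $\varepsilon\to0$, every term except the one containing $\Gamma(f)$ converges to its value at $\varepsilon=0$, which is finite.

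By \eqref{basic}, the functions $d_\varepsilon$ are bounded above by a constant independent of $\varepsilon$, and they converge to $d$ almost everywhere. Since $0\le\Gamma(f)\in L^1(\bT\times(0,T))$, Fatou's lemma gives
\[
-\infty<\lim_{\varepsilon\to0}\int_0^t\mean{\Gamma(f)d_\varepsilon}\dd\tau\le\int_0^t\mean{\Gamma(f)d}\dd\tau .
\]
In particular $\Gamma(f)|d|$ is integrable. Lemma \ref{lem:mono}, with $\mu=0$, therefore applies at almost every time, and
\[
\norm{f(t)-f^N(t)}_{H^{-1/2}}\le\norm{f_0-f_0^N}_{H^{-1/2}} .
\]
Letting $N\to\infty$ identifies $f$ with the solution of Step 2.

\subsubsection*{Step 4: strong solutions}

To see that $f$ is strong, only continuity at $t=0$ remains to be checked. Let $L$ be $\Lambda$ or $\partial_x=-\cH\Lambda$. Given $\eta>0$, choose a polynomial $p$ with $\norm{Lf_0-p}_{L^\infty}\le\eta$. Let $\cA_1$ be the operator associated with $f^N(t)$. By \eqref{As} and \eqref{basic}, $\norm{\cA_1p}_{L^\infty}\le C_p$, with $C_p$ independent of $N$ and $t$.

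The function $v=Lf^N-p$ solves $\partial_tv=\cA_1v+\cA_1p$. Lemma \ref{lem:kernel} then gives $\norm{v(t)}_{L^\infty}\le\norm{v(0)}_{L^\infty}+C_pt$. Since $Lf_0^N\to Lf_0$ uniformly, we conclude that
\[
\norm{Lf(t)-Lf_0}_{L^\infty}\le2\eta+C_pt .
\]
Hence $f$ is strong.

Finally, let $m_0>0$ and let $\tilde f$ be a strong solution on $[0,T]$. On any interval $[0,t]$ where $\tilde f$ is admissible, it equals $f$ by Step 3, so $\Lambda\tilde f(t)\le1-m_0$. By continuity it remains admissible a little longer. Thus $\tilde f=f$ on $[0,T]$. \qed

\subsection{Proof of Theorem \ref{thm:nec} and Corollary \ref{cor:iff}}

\subsubsection*{Step 1: a complex transport equation}

Let $f$ be a strong solution, and define
\[
F=\sum_{k\ge1}a_ke^{ikx},\qquad\Phi=\sum_{k\ge1}\frac{a_k}ke^{ikx},\qquad W=1-2\sum_{j\ge1}j\,\overline{a_j}\,e^{-ijx}=1-\Lambda f-i\partial_xf .
\]
The functions $W$, $F$ and $\partial_xF=\frac12(\partial_xf+i\Lambda f)$ are continuous on $\bT\times[0,T]$. Let $\Pi$ be the projection on strictly positive frequencies. Then \eqref{ODE} says that $\partial_t\Phi=-\Pi(WF)$.

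Since $\Pi W=0$, we have $\Pi(WF)=[\Pi,F]W$. Up to terms involving means, this is
\[
\frac i2[\cH,F]W=\frac i{4\pi}\int_\bT\frac{F(x-y)-F(x)}{\tan(y/2)}\,W(x-y)\dd y .
\]
The integrand is bounded, so $\Pi(WF)$ is continuous in $(x,t)$. Therefore $\Phi\in C^1(\bT\times[0,T])$ and
\begin{equation}\label{transport}
\partial_t\Phi-iW\partial_x\Phi=G,\qquad G:=WF-\Pi(WF).
\end{equation}
Both $W$ and $G$ are continuous and have no positive frequencies. Their Poisson integrals extend them to bounded, uniformly continuous functions on $\{\Im z\le0\}\times[0,T]$, holomorphic in $z$ for $\Im z<0$.

\subsubsection*{Step 2: extension along characteristics}

Suppose that $\Lambda f_0(x_0)>1$. Choose $c,\delta,M>0$ such that
\[
\Re W\le-c,\quad|W|\le M\qquad\text{for }|z-x_0|\le\delta,\ \Im z\le0,\ 0\le t\le\delta .
\]
Take $\eta>0$ with $\eta(1+M/c)<\delta$ and $\eta/c<\delta$. For $\varepsilon\ge0$ put $\Omega_\varepsilon=\{|\zeta-x_0|<\eta,\ \Im\zeta<-\varepsilon\}$. For $\zeta\in\Omega_0$ solve
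\[
\partial_tX=-iW(X,t),\qquad X(0,\zeta)=\zeta .
\]
While $\Im X<0$, the flow is $C^1$ and holomorphic in $\zeta$. The trajectory stays in the region above and satisfies $\partial_t\Im X\ge c$. So if $\zeta\in\Omega_\varepsilon$, it reaches the line $\Im z=-\varepsilon$ at a unique time $\tau_\varepsilon(\zeta)\le|\Im\zeta|/c$, at a point $\xi_\varepsilon(\zeta)-i\varepsilon$. For $\varepsilon=0$ this is meant as a limit. Define
\[
U_\varepsilon(\zeta)=\Phi\big(\xi_\varepsilon(\zeta),\tau_\varepsilon(\zeta)\big)-\int_0^{\tau_\varepsilon(\zeta)}G\big(X(t,\zeta),t\big)\dd t .
\]
We have $|\tau_0-\tau_\varepsilon|\le\varepsilon/c$ and $|\xi_0-\xi_\varepsilon|\le M\varepsilon/c$. Hence $U_\varepsilon\to U_0$ locally uniformly in $\Omega_0$. Also
\begin{equation}\label{bv}
|U_0(\zeta)-\Phi(\Re\zeta,0)|\le C|\Im\zeta| .
\end{equation}

\subsubsection*{Step 3: the extension is holomorphic}

For $\varepsilon>0$, the implicit function theorem shows that $\xi=\xi_\varepsilon$ and $\tau=\tau_\varepsilon$ are $C^1$. Applying $\bar\partial=\partial/\partial\bar\zeta$ to the identity $X(\tau(\zeta),\zeta)=\xi(\zeta)-i\varepsilon$ gives
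\[
\bar\partial\xi=-iW(\xi-i\varepsilon,\tau)\,\bar\partial\tau .
\]
It follows that
\[
\bar\partial U_\varepsilon=\Big[\partial_t\Phi(\xi,\tau)-iW(\xi-i\varepsilon,\tau)\,\partial_x\Phi(\xi,\tau)-G(\xi-i\varepsilon,\tau)\Big]\bar\partial\tau .
\]
By \eqref{transport}, the bracket tends to zero uniformly as $\varepsilon\to0$.

To control $\bar\partial\tau$, note that the map $\zeta\mapsto(\xi,\tau)$ is injective, by backward uniqueness for the flow in the open half-plane. Its image lies in a rectangle of area $2\delta^2$, and its Jacobian is
\[
4\Im\big(\overline{\bar\partial\xi}\,\bar\partial\tau\big)=4\Re W(\xi-i\varepsilon,\tau)\,|\bar\partial\tau|^2 .
\]
Changing variables, we get $\int_{\Omega_\varepsilon}|\bar\partial\tau|^2\le\delta^2/(2c)$. Thus $\norm{\bar\partial U_\varepsilon}_{L^2(\Omega_\varepsilon)}\to0$, and $U_0$ is holomorphic in $\Omega_0$.

The function $\Phi(\cdot,0)$ extends holomorphically to the upper half-plane. By \eqref{bv} and Morera's theorem, $U_0$ continues it across the real axis near $x_0$. So $f_0=2\Im\partial_x\Phi(\cdot,0)$ is analytic near $x_0$, and Theorem \ref{thm:nec} is proved.

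\subsubsection*{Step 4: proof of the corollary}

The equivalences follow from Theorems \ref{thm:main}(v) and \ref{thm:nec}. The function $\ell=\sum_{j\ge1}e^{-2^{j/2}}\cos(2^jx)$ is $C^\infty$, and it is nowhere analytic by Hadamard's gap theorem. If $p$ is a polynomial with $\max\Lambda p>1$, then $p+\varepsilon\ell$ has no local strong solution for small $\varepsilon>0$. This gives the density statement. For the last claim take
\[
p=\eta\sum_{k=2}^N\frac{\cos kx}{k^2\log k}.
\]
Then $\norm p_{H^{3/2}}\le C\eta$ for all $N$, while $\Lambda p(0)\to\infty$ as $N\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:blow}}

Choose $t_0\in(0,T)$ so small that
\[
\beta:=\lambda e^{-2t_0}>1,\qquad\beta(1-e^{-t_0})\le1 .
\]
Set $q=e^{-t_0}+\beta(1-e^{-t_0})>1$ and $c=\frac12\log q$. We show that, for large $N$, the solution cannot exist on $[0,t_0+1/N]$. Suppose that it does.

Since $\nu\le N^{-3}$, we have $k\le\omega_k\le k+1$ for $k\le N$. The coefficients are nonnegative at $t=0$, and Picard iteration in Duhamel's formula for \eqref{ODE} shows that they remain so. We may therefore drop any term of the sum in \eqref{ODE} to get a lower bound.

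\subsubsection*{Step 1: amplification of a high mode}

On $[0,t_0]$ we have $2a_1\ge\lambda e^{-2t}\ge\beta$. Keeping only the term $j=1$, we get
\[
\dot a_k\ge-(k+1)a_k+\beta k\,a_{k+1},\qquad1\le k\le N .
\]
The functions
\[
b_k(t)=\frac{q^{-N/2}}2\binom{N-1}{k-1}e^{-(k+1)t}\big(\beta(1-e^{-t})\big)^{N-k},\qquad b_{N+1}=0,
\]
satisfy this system with equality, and $b_k(0)\le a_k(0)$. Downward induction on $k$ gives $a_k\ge b_k$ on $[0,t_0]$. By the binomial theorem,
\[
\sum_{k=1}^Nb_k(t_0)=\tfrac12e^{-2t_0}q^{N/2-1},
\]
whereas $b_1(t_0)+b_2(t_0)\le N$. So for large $N$ there is $n\in\{3,\dots,N\}$ with $a_n(t_0)\ge B:=q^{N/3}$.

\subsubsection*{Step 2: a Riccati inequality}

For $0\le\tau\le1/N$ put $\alpha_k(\tau)=e^{\omega_k\tau}a_k(t_0+\tau)$. Since $1\le e^{\omega_k\tau}\le e^2$, we have
\[
\dot\alpha_k\ge\kappa\sum_{j\ge1}\alpha_{k+j}\alpha_j,\qquad\kappa=e^{-4}.
\]
In particular $\alpha_n\ge B$. The functions $X=\alpha_1$, $Y=\alpha_{n-1}$ and $Z=\alpha_{n-2}$ satisfy
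\[
X\ge\tfrac12,\qquad\dot X\ge\kappa YZ,\qquad\dot Y\ge\kappa BX,\qquad\dot Z\ge\kappa XY .
\]
Thus $Y\ge\kappa B\tau/2$ and $Z\ge\kappa^2B\tau^2/8$. For large $N$, the product $P=XYZ$ is therefore at least $1$ at $\tau=1/(2N)$. The weighted arithmetic-geometric mean inequality, with weights $\frac25,\frac25,\frac15$, gives
\[
\dot P\ge\kappa\big(Y^2Z^2+BX^2Z+X^2Y^2\big)\ge\kappa B^{2/5}P^{6/5}.
\]
Hence $P$ becomes infinite within a further time $5\kappa^{-1}B^{-2/5}$, which is less than $1/(2N)$ for large $N$. This is a contradiction.

So the finite system \eqref{ODE} has maximal existence time $T^*\le t_0+1/N$, which is less than $T$ for large $N$, and its solution leaves every bounded set as $t\uparrow T^*$. \qed

\section{Gravity-capillarity driven system \eqref{AD}}

One stability estimate provides both uniqueness and the convergence of approximations.

\begin{lemma}\label{lem:stab}
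Let $\nu>0$, and let $f,g\in L^6(0,T;A^{3/2})$ be weak solutions of \eqref{AD} with data in $L^2$. Then
\[
\sup_{t\le T}\norm{f-g}_{L^2}^2+\int_0^T\norm{f-g}_{H^{3/2}}^2\dd t\le C\norm{f_0-g_0}_{L^2}^2,
\]
where $C$ depends only on $\nu$ and on the norms of $f$ and $g$ in $L^6(0,T;A^{3/2})$.
\end{lemma}

\begin{proof}
Let $b_k$ and $d_k$ be the coefficients of $g$ and $d=f-g$. Then
\[
\dot d_k=-\omega_kd_k+2k\sum_j\omega_j\big(d_{k+j}\overline{a_j}+b_{k+j}\overline{d_j}\big).
\]
Put $E=\norm f_{A^{3/2}}+\norm g_{A^{3/2}}$. Using $\omega_j\le(1+\nu)j^{3/2}(k+j)^{3/2}$, Young's inequality for convolutions and interpolation, we obtain
\begin{align*}
\frac12\ddt\norm d_{L^2}^2+\nu\norm d_{H^{3/2}}^2&\le C_\nu E\norm d_{H^{3/2}}\norm d_{H^1}\le C_\nu E\norm d_{H^{3/2}}^{5/3}\norm d_{L^2}^{1/3}\\
&\le\frac\nu2\norm d_{H^{3/2}}^2+C_\nu E^6\norm d_{L^2}^2 .
\end{align*}
The summation over $k$ is legitimate after integration in time, since $\norm d_{H^{3/2}}\le E\in L^6(0,T)$. Gronwall's inequality concludes the proof.
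\end{proof}

\subsection{Proof of Theorem \ref{thm:wiener}}

\subsubsection*{Step 1: a priori estimates}

Let $f$ be a polynomial solution with $\norm{f_0}_{A^1}<1$. If $n=k+j$ with $k,j\ge1$, then
\[
k^2\omega_j=j\big(k^2+\nu k^2j^2\big)\le j\Big((n-1)^2+\frac{\nu n^4}{16}\Big).
\]
Since $\norm f_{A^1}=2\sum_{j\ge1}j|a_j|$, system \eqref{ODE} gives
\[
\frac12\ddt\norm f_{A^1}\le-\sum_{n\ge1}(n^2+\nu n^4)|a_n|+\norm f_{A^1}\sum_{n\ge2}\Big((n-1)^2+\frac{\nu n^4}{16}\Big)|a_n| .
\]
As long as $\norm f_{A^1}\le1$, the right-hand side is at most
\[
-(1+\nu)|a_1|-\sum_{n\ge2}\Big(2n-1+\frac{15}{16}\nu n^4\Big)|a_n| .
\]
Consequently
\[
\ddt\norm f_{A^1}\le-(1+\nu)\norm f_{A^1}\qquad\text{and}\qquad\ddt\norm f_{A^1}\le-\frac{15}{16}\nu\norm f_{A^4}.
\]
So the solution is global and satisfies both estimates of the theorem.

\subsubsection*{Step 2: approximation and passage to the limit}

The data \eqref{approx} satisfy $\norm{f_0^N}_{A^1}\le(1-1/N)\norm{f_0}_{A^1}<1$. If $\nu=0$, the solutions $f^N$ converge to the solution of Theorem \ref{thm:main}.

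If $\nu>0$, the inequality $\norm u_{A^{3/2}}^6\le\norm u_{A^1}^5\norm u_{A^4}$ bounds $f^N$ in $L^6(\bR_+;A^{3/2})$. By Lemma \ref{lem:stab}, $f^N$ converges in $C([0,T];L^2)\cap L^2(0,T;H^{3/2})$, which is enough to pass to the limit in \eqref{ODE}. The same lemma gives uniqueness. In both cases the estimates pass to the limit by Fatou's lemma. \qed

\subsection{Proof of Theorem \ref{thm:large}}

\subsubsection*{Step 1: a priori estimates}

Assume first that $f_0$ is a polynomial. Let $f$ and $g$ be the polynomial solutions of \eqref{AD} and \eqref{AD0}. By Theorem \ref{thm:main}, $\Lambda g\le1-m_0$ and $\norm{g(t)}_{H^s}\le Re^{-m_0t}$. We work on the maximal time interval $I$ on which $f$ exists and
\begin{equation}\label{boot}
\Lambda f\le1-\frac{m_0}2,\qquad\norm f_{H^s}\le2R .
\end{equation}

\subsubsection*{Step 1.1: $H^s$ estimates}

Lemma \ref{lem:tail} controls the gravity terms, so
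\[
\frac12\ddt\sum_kk^{2s}|a_k|^2+\sum_k\Big(\frac{m_0}2+\nu k^2\Big)k^{2s+1}|a_k|^2\le J:=2\nu\sum_{j,k}k^{2s+1}j^3|a_k||a_j||a_{k+j}| .
\]
Let $\gamma=\min\{1,(s-3/2)/2\}$, so that $\norm f_{A^{1+\gamma}}\le C_s\norm f_{H^s}$. With $l=\min\{j,k\}$ and $p=\max\{j,k\}$ we have
\[
k^{2s+1}j^3\le l^3p^{2s+1}\le l^{1+\gamma}p^{2s+3-\gamma}.
\]
We apply the Cauchy--Schwarz inequality in $p$, and then use $\nu p^{2-\gamma}\le\nu^{\gamma/2}(1+\nu p^2)$. This gives
\[
J\le4\nu\sum_ll^{1+\gamma}|a_l|\sum_pp^{2s+3-\gamma}|a_p|^2\le4C_sR\,\nu^{\gamma/2}\sum_p(1+\nu p^2)p^{2s+1}|a_p|^2 .
\]
Choose $\nu_0$ with $4C_sR\nu_0^{\gamma/2}\le m_0/4$. Then, on $I$,
\begin{equation}\label{Hs}
\frac12\ddt\norm f_{H^s}^2+\frac{m_0}4\norm f_{H^{s+1/2}}^2+\frac\nu2\norm f_{H^{s+3/2}}^2\le0,\qquad\norm{f(t)}_{H^s}\le e^{-m_0t/4}\norm{f_0}_{H^s}.
\end{equation}

\subsubsection*{Step 1.2: closing the estimates}

Let $d=f-g$, with coefficients $d_k$. By \eqref{Gform} and Lemma \ref{lem:mono}, the gravity terms make a nonpositive contribution to the derivative of $\norm d_{H^{-1/2}}^2$. The remaining terms give
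\begin{align*}
\frac12\ddt\norm d_{H^{-1/2}}^2&\le2\nu\sum_k|d_k|\Big(k^2|a_k|+2\sum_jj^3|a_{k+j}||a_j|\Big)\\
&\le C\nu\big(\norm f_{H^1}+\norm f_{H^{3/2}}^2\big)\norm d_{H^1}\le C\nu e^{-m_0t/2}.
\end{align*}
Since $d(0)=0$, we get $\norm d_{H^{-1/2}}\le C\sqrt\nu$ on $I$, with $C=C(s,R,m_0)$.

Fix $s'\in(3/2,s)$ and interpolate this bound with $\norm d_{H^s}\le2R$. For some $\theta=\theta(s)>0$,
\[
\norm{\Lambda d}_{L^\infty}\le C\norm d_{H^{s'}}\le C\nu^\theta .
\]
Reducing $\nu_0$, we may assume that the right-hand side is at most $m_0/4$. Then $\Lambda f\le1-3m_0/4$ and $\norm f_{H^s}\le R$ on $I$. Both conditions in \eqref{boot} are strictly improved, so $I=[0,\infty)$.

\subsubsection*{Step 2: approximation and passage to the limit}

For general $f_0$, the polynomials \eqref{approx} satisfy the hypotheses with the same $R$ and $m_0$. Since $s+1/2>2$, we have
\[
\norm u_{A^{3/2}}^6\le C\norm u_{H^{s+1/2}}^6\le C\norm u_{H^s}^4\norm u_{H^{s+3/2}}^2 .
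\]
By \eqref{Hs}, for fixed $\nu$ the solutions $f^N$ are bounded in $L^6(\bR_+;A^{3/2})$. Lemma \ref{lem:stab} shows that they converge to a weak solution and that this solution is unique in $L^6(0,T;A^{3/2})$. The corresponding solutions of \eqref{AD0} converge to $g$ by Theorem \ref{thm:main}(iv), and all the estimates of Step 1 pass to the limit. \qed

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AMS} T. Alazard, N. Meunier and D. Smets. Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation. \emph{Comm. Math. Phys.} 377 (2020), 1421--1459.

\bibitem{AOG} D. Alonso-Or\'an and R. Granero-Belinch\'on. A fluid-solid interaction problem in porous media. arXiv:2602.10822.

\bibitem{ABN} D. M. Ambrose, J. L. Bona and D. P. Nicholls. On ill-posedness of truncated series models for water waves. \emph{Proc. R. Soc. A} 470 (2014), 20130849.

\bibitem{Br} H. Brezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

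\bibitem{CaCo} A. Castro and D. C\'ordoba. Global existence, singularities and ill-posedness for a nonlocal flux. \emph{Adv. Math.} 219 (2008), 1916--1936.

\bibitem{CoCo} A. C\'ordoba and D. C\'ordoba. A maximum principle applied to quasi-geostrophic equations. \emph{Comm. Math. Phys.} 249 (2004), 511--528.

\bibitem{CS} W. Craig and C. Sulem. Numerical simulation of gravity waves. \emph{J. Comput. Phys.} 108 (1993), 73--83.

\bibitem{DGN} H. Dong, F. Gancedo and H. Q. Nguyen. Global well-posedness for the one-phase Muskat problem. \emph{Comm. Pure Appl. Math.} 76 (2023); arXiv:2103.02656.

\bibitem{GS19} R. Granero-Belinch\'on and S. Scrobogna. Asymptotic models for free boundary flow in porous media. \emph{Phys. D} 392 (2019), 1--16.

\bibitem{GS20} R. Granero-Belinch\'on and S. Scrobogna. On an asymptotic model for free boundary Darcy flow in porous media. \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1810.11798.

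\bibitem{GV} B. Gustafsson and A. Vasil'ev. \emph{Conformal and Potential Analysis in Hele-Shaw Cells}. Birkh\"auser, 2006.

\bibitem{MS} S. Montgomery-Smith. Finite time blow up for a Navier--Stokes like equation. \emph{Proc. Amer. Math. Soc.} 129 (2001), 3025--3029.

\bibitem{Sc} S. Scrobogna. Well-posedness of an asymptotic model for capillarity-driven free boundary Darcy flow in porous media in the critical Sobolev space. \emph{Nonlinear Anal. Real World Appl.} 60 (2021); arXiv:2009.14117.

\bibitem{SCH} M. Siegel, R. E. Caflisch and S. Howison. Global existence, singular solutions, and ill-posedness for the Muskat problem. \emph{Comm. Pure Appl. Math.} 57 (2004), 1374--1411.

\end{thebibliography}
\end{footnotesize}

\end{document}
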